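\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sine-Gordon spectral functions in the quarter plane]{A short proof of the expansions of the sine-Gordon spectral functions in the quarter plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
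Under weighted $L^1$ assumptions, Huang and Lenells expanded the eigenfunctions and spectral functions of the quarter-plane sine-Gordon problem, together with their $k$-derivatives, to all orders at $k=\infty$ and $k=0$. They also showed that $c=bA-aB$ vanishes to high order at both points if the data are compatible at the corner. We give a short, self-contained proof of these results. The estimates all come from one bound on the transition matrix, and the vanishing of $c$ comes from a formal Riccati equation. The proof also sharpens two error terms and needs one order of compatibility less.
\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 37K15, 41A60, 34L25.}

\noindent{\small{\sc Keywords}: Sine-Gordon equation, nonlinear Fourier transform, initial-boundary value problem, transition matrix, Riccati equation.}

\setcounter{tocdepth}{1}
\tableofcontents

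\section{Introduction}

An integrable equation is solved by passing from its data to spectral functions, much as a linear equation is solved by passing to Fourier transforms. In the linear theory, smoothness of the data gives expansions of the transform, and decay of the data gives differentiability. A rigorous use of inverse scattering requires nonlinear versions of these two facts.

This paper concerns the sine-Gordon equation
\begin{equation}\label{sg}
u_{tt}-u_{xx}+\sin u=0,\qquad x\ge0,\ t\ge0,
\end{equation}
with initial values $u_0=u(\cdot,0)$, $u_1=u_t(\cdot,0)$ and boundary values $g_0=u(0,\cdot)$, $g_1=u_x(0,\cdot)$. In the Riemann--Hilbert approach of Fokas and Its \cite{FI,F}, the initial values give rise to eigenfunctions $X,Y$ and spectral functions $a,b$. The boundary values give rise to $T,U$ and $A,B$. The two sets of data meet in the combinations $c$ and $d$ of \eqref{cd}. Huang and Lenells \cite{HL} established the analytic properties of all these functions, and used them in \cite{HL2} to construct solutions and find their long-time behavior.

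Our aim is to reprove the main results of \cite{HL} by a simpler method. With the numbering of the arXiv version of \cite{HL}, the correspondence is as follows.
\begin{itemize}
\item Theorem \ref{basic} gives the basic properties of $X$ and $Y$ \cite[Theorem 3.1]{HL}.
\item Theorems \ref{large} and \ref{small} give their expansions at $k=\infty$ and $k=0$ \cite[Theorems 3.3, 3.13, Corollary 3.23]{HL}.
\item Theorem \ref{tpart} does the same for $T$ and $U$ \cite[Theorems 4.1--4.3, Corollary 4.4]{HL}.
\item Theorem \ref{abAB} treats $a,b,A,B$ \cite[Theorems 5.1, 5.2]{HL}, and Theorem \ref{cdth} treats $c,d$ \cite[Theorem 5.4]{HL}.
\end{itemize}

The proofs in \cite{HL} build on Lenells' study of the mKdV equation \cite{L}, and we know of no other proof of these statements. They invert the truncated formal solutions, derive new Volterra equations, and iterate these for each eigenfunction and each $k$-derivative. The analysis is then repeated at $k=0$. The vanishing of $c$ is obtained from a further eigenfunction and an existence theorem for \eqref{sg}. We replace these steps as follows.
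\begin{enumerate}[$(a)$]
\item Each error term is an explicit integral of the transition matrix against a residual. The transition matrix is analytic in $\C\setminus\{0\}$, so Cauchy's estimate on discs of radius about $1/(1+|x-y|)$ bounds all its $k$-derivatives at once, up to the boundary of the relevant domains. For $Y$ this replaces the factor $(1+x)^{j+2}\exp(Cx|k|^{-m-1})$ of \cite{HL} by $(1+x)^j$, and similarly for $U$.
\item The $x$- and $t$-parts differ by one sign, and an involution exchanges $k=0$ with $k=\infty$. Hence there is only one asymptotic problem to solve.
\item The expansions of $b/a$ and $B/A$ are values at the corner of formal solutions of two Riccati equations. Zero curvature forces these solutions to coincide. This needs compatibility to order $m$, where \cite{HL} assumes order $m+1$, and order $m$ is also necessary (Remark \ref{converse}).
\end{enumerate}

The tools are classical. Variation of constants about an approximate solution is standard in the asymptotic theory of ODEs \cite{CL}, and Lemma \ref{cauchy} is a crude Bernstein inequality for functions of exponential type. The involution is a known symmetry of the sine-Gordon spectral problem \cite{FT}. Formal Riccati series are the usual source of conservation laws \cite{WSK,FT} and of the coefficients in expansions of Weyl functions; see \cite{CG,HKS} and, recently, \cite{Z}. Lemma \ref{riccati} is the formal counterpart of the M\"obius evolution of Weyl functions surveyed in \cite{S}. The formal solutions and the gauge transformation are those of \cite{HL}. Our contribution is the way these tools are combined. The proofs use only elementary facts on linear ODEs and analytic functions.

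\subsection{Notation}
The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $e^{\lambda\hat\sigma_3}F=e^{\lambda\sigma_3}Fe^{-\lambda\sigma_3}$. A $2\times2$ matrix $F$ has operator norm $|F|$, columns $[F]_1,[F]_2$, diagonal part $F^{(d)}$ and off-diagonal part $F^{(o)}$. The condition $k\in(\Omega,\Omega')$ means $k\in\Omega$ for the first column and $k\in\Omega'$ for the second. With $\C_\pm=\{\pm\im k>0\}$, put
\[
D_1=\C_+\cap\{|k|>1\},\quad D_2=\C_+\cap\{|k|<1\},\quad D_3=\C_-\cap\{|k|<1\},\quad D_4=\C_-\cap\{|k|>1\},
\]
and $D_+=D_1\cup D_3$, $D_-=D_2\cup D_4$. Constants $C$ never depend on $x,y,t,k$.

An integer $n\ge1$ is fixed throughout. For $l\ge0$, let $\cH_l$ consist of the scalar or matrix functions $h$ on $[0,\infty)$ whose weak derivatives satisfy $(1+x)^nh^{(j)}\in L^1$ for $0\le j\le l$. A function with integrable derivative is bounded, so Leibniz' rule gives
\begin{equation}\label{mult}
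q'\in\cH_l,\ h\in\cH_l\quad\Longrightarrow\quad qh,\ hq\in\cH_l .
\end{equation}

\section{Background}

\subsection{Lax pair}
For $\epsilon=\pm1$ and real functions $f_0,f_1$ of one variable, let
\begin{equation}\label{Adef}
\cA_\epsilon[f_0,f_1](k)=-\frac i4\Big(k\sigma_3+(f_0'+f_1)\sigma_2-\frac{\epsilon}{k}(\sigma_1\sin f_0+\sigma_3\cos f_0)\Big).
\end{equation}
The Lax pair of \eqref{sg} is $\Psi_x=\cU\Psi$, $\Psi_t=\cV\Psi$. Here $\cU=\cA_1[u,u_t]$ with prime $\partial_x$, and $\cV=\cA_{-1}[u,u_x]$ with prime $\partial_t$. Indeed, a direct computation gives
\begin{equation}\label{zc}
\cU_t-\cV_x+[\cU,\cV]=-\frac i4(u_{tt}-u_{xx}+\sin u)\sigma_2 .
\end{equation}
Write $\cA=\cA_\epsilon[f_0,f_1]=-i\theta\sigma_3+P$, where $\theta=\frac14(k-\epsilon/k)$, $P=P_0+P_1/k$, and
\[
P_0=-\frac{i(f_0'+f_1)}4\sigma_2,\qquad P_1=\frac{i\epsilon}4\big(\sigma_1\sin f_0+\sigma_3(\cos f_0-1)\big).
\]
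The operator $LF=F'+i\theta[\sigma_3,F]-PF$ satisfies
\begin{equation}\label{LA}
(\partial_x-\cA)\big(Fe^{-i\theta x\sigma_3}\big)=(LF)\,e^{-i\theta x\sigma_3}.
\end{equation}
Equations are understood almost everywhere, for locally absolutely continuous functions. For $m\ge-1$ we use the hypothesis
\begin{equation}\tag{$H_m$}
f_0-2\pi N\in\cH_{m+2}\ \text{ for some }N\in\Z,\qquad f_1\in\cH_{m+1}.
\end{equation}
The cases $m=-1$ and $m\ge1$ are exactly the two sets of assumptions in \cite{HL}. Since $|P_1|\le C|f_0-2\pi N|$, the chain rule shows that $(H_m)$ implies $P_0,P_1\in\cH_{m+1}$.

\subsection{Spectral functions}
Let $\Omega_\pm=\{k\ne0:\pm\im\theta\ge0\}$. The eigenfunctions $X(x,k)$ and $Y(x,k)$ are defined by
\begin{equation}\label{XY}
LX=0,\quad \lim_{x\to\infty}X=I,\quad k\in(\Omega_-,\Omega_+);\qquad LY=0,\quad Y(0,k)=I,\quad k\ne0.
\end{equation}
Integrating $\partial_y(e^{i\theta(y-x)\hat\sigma_3}F(y))=e^{i\theta(y-x)\hat\sigma_3}(PF)(y)$ for $F=X,Y$ shows that \eqref{XY} is equivalent to the Volterra equations used in \cite{HL},
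\[
X=I-\int_x^\infty e^{i\theta(y-x)\hat\sigma_3}(PX)(y)\,dy,\qquad Y=I+\int_0^xe^{i\theta(y-x)\hat\sigma_3}(PY)(y)\,dy .
\]
(In the first equation $X$ is bounded, and the exponentials have modulus at most $1$ in the stated domains.)

The \emph{$x$-part} is the case $\epsilon=1$, $(f_0,f_1,N)=(u_0,u_1,N_x)$. The \emph{$t$-part} is the case $\epsilon=-1$, $(f_0,f_1,N)=(g_0,g_1,N_t)$; there the variable is called $t$ and the eigenfunctions are called $T,U$. The spectral functions are given by $[X(0,k)]_2=(b,a)^{\mathsf T}$ and $[T(0,k)]_2=(B,A)^{\mathsf T}$, and by
\begin{equation}\label{cd}
\begin{aligned}
c(k)&=b(k)A(k)-a(k)B(k),&& k\in\bar D_1\cup\R,\\
d(k)&=a(k)\overline{A(\bar k)}+b(k)\overline{B(\bar k)},&& k\in\bar D_2\cup\R .
\end{aligned}
\end{equation}

\section{Spectral analysis of the $x$-part}\label{xsec}

For the $x$-part, $\Omega_\pm=\bar\C_\pm\setminus\{0\}$. We keep $\epsilon$ and $(f_0,f_1)$ general, so that this section also covers the $t$-part. Set
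\[
E_\pm=e^{\pm i\theta x}e^{-i\theta x\sigma_3},\qquad\text{that is,}\qquad E_+=\diag(1,e^{2i\theta x}),\quad E_-=\diag(e^{-2i\theta x},1).
\]
A bound on $FE_\pm$ in $\Omega_\pm$, for both signs, amounts to the two bounds stated separately in \cite{HL}: one on $F$ for $k\in(\Omega_+,\Omega_-)$, and one on $Fe^{-2i\theta x\sigma_3}$ for $k\in(\Omega_-,\Omega_+)$.

\begin{theorem}[Basic properties of $X$ and $Y$]\label{basic}
Assume $(H_{-1})$. Then \eqref{XY} determines $X$ and $Y$ uniquely, and the following hold for $x\ge0$ and $0\le j\le n$.
\begin{enumerate}[$(a)$]
\item $Y(x,\cdot)$ is analytic in $\C\setminus\{0\}$. The function $X(x,\cdot)$ is continuous on $(\Omega_-,\Omega_+)$ and analytic in the interior, and $\partial_k^jX(x,\cdot)$ extends continuously to $(\Omega_-,\Omega_+)$.
\item For $|k|\ge1$,
\begin{align*}
|\partial_k^j(X-I)|&\le C(1+x)^{j-n},&&k\in(\Omega_-,\Omega_+),\\
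|\partial_k^j((Y-I)E_\pm)|&\le C(1+x)^j,&&k\in\Omega_\pm .
\end{align*}
\item $\det Y=1$, and $\det X=1$ for $k\in\Omega_+\cap\Omega_-$.
\item Both $F=X$ and $F=Y$ satisfy $F(x,k)=\sigma_2F(x,-k)\sigma_2=\sigma_2\overline{F(x,\bar k)}\sigma_2$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas, which will also give the expansions. Fix $\delta\in(0,1]$; constants may depend on $\delta$. Let $M(x,y,k)$ be the transition matrix, defined by $M_x=\cA M$ and $M(y,y,k)=I$. It is analytic in $k\ne0$. The Hermitian part of $\cA$ has norm at most $|\im\theta|+|P|$, so Gronwall's inequality gives
\begin{equation}\label{Mbound}
|M(x,y,k)|\le Ce^{|x-y|\,|\im\theta|},\qquad x,y\ge0,\quad |k|\ge\delta/2 .
\end{equation}

\begin{lemma}\label{cauchy}
Let $K,\ell,\nu\ge0$. Suppose $h$ is analytic in $\C\setminus\{0\}$ and $|h(k)|\le K|k|^{-\nu}e^{\ell|\im\theta|}$ for $|k|\ge\delta/2$. Then
\[
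|\partial_k^j(e^{\pm i\theta\ell}h)|\le CK(1+\ell)^j|k|^{-\nu},\qquad k\in\Omega_\pm,\quad|k|\ge\delta,
\]
where $C$ depends only on $j,\nu,\delta$.
\end{lemma}

\begin{proof}
On the disc $|\zeta-k|\le\frac{\delta}{2(1+\ell)}$ we have $|\zeta|\ge|k|/2\ge\delta/2$ and $|\theta'(\zeta)|\le C$. Since $\pm\im\theta(k)\ge0$, it follows that
\[
\ell\big(|\im\theta(\zeta)|\mp\im\theta(\zeta)\big)\le2\ell\,|\theta(\zeta)-\theta(k)|\le C .
\]
Hence $|e^{\pm i\theta\ell}h|\le CK|k|^{-\nu}$ on the disc, and Cauchy's estimate applies.
\end{proof}

Let $F$ be a polynomial in $1/k$ whose coefficients are locally absolutely continuous in $x$. We call $F$ an \emph{approximate solution of order $\nu\ge0$} if $LF=k^{-\nu}R_0(x)+k^{-\nu-1}R_1(x)$ with $R_0,R_1\in\cH_0$. In that case there is $\rho\in\cH_0$ such that
\begin{equation}\label{res}
|LF(x,k)|\le|k|^{-\nu}\rho(x),\qquad|k|\ge\delta/2.
\end{equation}

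\begin{lemma}\label{compare}
Assume $(H_{-1})$, and let $x\ge0$, $|k|\ge\delta$, $0\le j\le n$.
\begin{enumerate}[$(i)$]
\item Let $F$ be an approximate solution of order $\nu$ with $F\to I$ as $x\to\infty$. Then $X$ exists, is unique, has the properties in Theorem \ref{basic}$(a)$, and
\[
|\partial_k^j(X-F)|\le C|k|^{-\nu}(1+x)^{j-n},\qquad k\in(\Omega_-,\Omega_+).
\]
\item Let $Z$ and $W\sigma_1$ be approximate solutions of order $\nu$ with $Z+W=I$ at $x=0$. Then
\[
\big|\partial_k^j\big((Y-Z-We^{2i\theta x\sigma_3})E_\pm\big)\big|\le C|k|^{-\nu}(1+x)^j,\qquad k\in\Omega_\pm .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Consider the second column, so that $k\in\Omega_+$. We have $[LF]_2=(\partial_x-\cA+i\theta)[F]_2$. Define
\begin{equation}\label{duhamel}
[X]_2=[F]_2+\int_x^\infty e^{i\theta(y-x)}M(x,y,k)\,[LF(y,k)]_2\,dy .
\end{equation}
By \eqref{Mbound}, \eqref{res} and Lemma \ref{cauchy} with $\ell=y-x$, the $j$th $k$-derivative of the integrand is at most
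\[
C|k|^{-\nu}(1+y)^j\rho(y)\le C|k|^{-\nu}(1+x)^{j-n}\,(1+y)^n\rho(y).
\]
The right-hand side is integrable in $y$. This gives the estimate. By dominated convergence it also gives the analyticity and continuity statements, because $\delta$ is arbitrary.

Differentiating \eqref{duhamel} in $x$, with $M(x,y)=M(x,0)M(0,y)$, shows that $[LX]_2=0$. The estimate shows that $[X]_2\to[I]_2$. If $\phi$ is the difference of two such solutions, then $\phi(x)=e^{i\theta(y-x)}M(x,y,k)\phi(y)$, which tends to $0$ as $y\to\infty$ by \eqref{Mbound}. So the solution is unique. For the first column, replace $e^{i\theta(y-x)}$ by $e^{-i\theta(y-x)}$ and $\Omega_+$ by $\Omega_-$.

$(ii)$ By \eqref{LA}, $Ye^{-i\theta x\sigma_3}=M(x,0,k)$. Put
\[
\Phi=(Z+We^{2i\theta x\sigma_3})e^{-i\theta x\sigma_3}=Ze^{-i\theta x\sigma_3}+(W\sigma_1)e^{-i\theta x\sigma_3}\sigma_1 .
\]
Then $\Phi(0,k)=I$. By \eqref{LA} and \eqref{res}, $|(\partial_x-\cA)\Phi|\le|k|^{-\nu}\rho(x)e^{x|\im\theta|}$ for some $\rho\in\cH_0$. In view of \eqref{Mbound}, the function
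\[
h:=M(x,0,k)-\Phi(x,k)=-\int_0^xM(x,y,k)\,(\partial_y-\cA)\Phi(y,k)\,dy
\]
satisfies $|h|\le C|k|^{-\nu}e^{x|\im\theta|}$ for all $|k|\ge\delta/2$. Now apply Lemma \ref{cauchy} with $\ell=x$, noting that $e^{\pm i\theta x}h=(Y-Z-We^{2i\theta x\sigma_3})E_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basic}]
Since $LI=-P$, the identity matrix is an approximate solution of order $0$. Parts $(a)$ and $(b)$ follow from $Y=M(x,0,k)e^{i\theta x\sigma_3}$ and Lemma \ref{compare} with $F=Z=I$, $W=0$. Part $(c)$ holds because $\cA$ is traceless. Part $(d)$ follows by uniqueness, because $P$ and $i\theta\sigma_3$ have the same two symmetries.
\end{proof}

\subsection{Asymptotics as $k\to\infty$}
Let $F_{-1}=0$, let $F_0$ be a constant diagonal matrix, and put $\mathcal KF=P_1F+\frac{i\epsilon}2\sigma_3F^{(o)}$. The coefficient of $k^{-j}$ in $L\sum_{l\ge0}F_lk^{-l}$ is
\begin{equation}\label{coef}
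\tfrac i2\sigma_3F_{j+1}^{(o)}+F_j'-P_0F_j-\mathcal KF_{j-1}.
\end{equation}
Since $P_0$ is off-diagonal, these coefficients vanish if and only if, for $j\ge0$,
\begin{equation}\label{rec}
\begin{aligned}
F_{j+1}^{(o)}&=2i\sigma_3\big(F_j'-P_0F_j-\mathcal KF_{j-1}\big)^{(o)},\\
(F_{j+1}^{(d)})'&=P_0F_{j+1}^{(o)}+(P_1F_j)^{(d)}.
\end{aligned}
\end{equation}
Each step leaves one diagonal constant of integration free. Define $X_j$, $Z_j$, $W_j$ by requiring that the three sequences $X_j$, $Z_j$, $W_j\sigma_1$ obey \eqref{rec}, with
\begin{equation}\label{norm}
X_0=Z_0=I,\quad W_0=0;\qquad\lim_{x\to\infty}X_j(x)=0,\quad Z_j(0)+W_j(0)=0\quad(j\ge1).
\end{equation}
These are the coefficients of \cite{HL}. The truncated formal solutions are
\[
X_p=\sum_{j=0}^{m+1}\frac{X_j}{k^j},\qquad Y_p=\sum_{j=0}^{m+1}\frac{Z_j+W_je^{2i\theta x\sigma_3}}{k^j}.
\]

\begin{theorem}[Asymptotics of $X$ and $Y$ as $k\to\infty$]\label{large}
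Assume $(H_m)$ with $m\ge0$. Then $X_p$ and $Y_p$ are well defined, and for $x\ge0$, $|k|\ge1$, $0\le j\le n$,
\begin{align*}
|\partial_k^j(X-X_p)|&\le C|k|^{-m-1}(1+x)^{j-n},&&k\in(\Omega_-,\Omega_+),\\
|\partial_k^j((Y-Y_p)E_\pm)|&\le C|k|^{-m-1}(1+x)^j,&&k\in\Omega_\pm .
\end{align*}
\end{theorem}

\begin{proof}
We claim that, for any choice of the constants of integration,
\begin{equation}\label{reg}
F_j^{(o)}\in\cH_{m+2-j},\qquad F_j'\in\cH_{m+1-j},\qquad-1\le j\le m+1 .
\end{equation}
This is trivial for $j\le0$. Suppose it holds up to some $j$ with $0\le j\le m$, and put $l=m+1-j\ge1$. By \eqref{mult}, every term on the right of the first line of \eqref{rec} lies in $\cH_l$, so $F_{j+1}^{(o)}\in\cH_l$. The second line and \eqref{mult} then give $(F_{j+1}^{(d)})'\in\cH_{l-1}$. This proves \eqref{reg}.

By \eqref{reg}, $F_j$ has a limit at infinity, and this limit is diagonal. So there is a unique choice of constants with $X_j\to0$. The last condition in \eqref{norm} fixes the free constants $Z_j^{(d)}(0)$ and $W_j^{(o)}(0)$ in terms of $W_j^{(d)}(0)$ and $Z_j^{(o)}(0)$, which are given by the first line of \eqref{rec}. Thus $X_p$ and $Y_p$ are well defined.

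Finally, \eqref{coef} gives
\[
L\sum_{j=0}^{m+1}\frac{F_j}{k^j}=\frac{F_{m+1}'-P_0F_{m+1}-\mathcal KF_m}{k^{m+1}}-\frac{\mathcal KF_{m+1}}{k^{m+2}},
\]
and both numerators lie in $\cH_0$ by \eqref{reg} and \eqref{mult}. Hence the three truncated series are approximate solutions of order $m+1$, and Lemma \ref{compare} gives both estimates.
\end{proof}

No truncated series was inverted in this proof. This is useful, because $\sum W_jk^{-j}$ is identically zero when the data vanish near $x=0$.

\subsection{Asymptotics as $k\to0$}
Let $\kappa=-\epsilon/k$. Then $\theta(\kappa)=\theta(k)$, so $k\mapsto\kappa$ preserves $\Omega_\pm$ and $E_\pm$. The rotation matrix
\[
G_0(x)=(-1)^Ne^{-if_0(x)\sigma_2/2}
\]
tends to $I$ as $x\to\infty$. It satisfies $G_0\sigma_3G_0^{-1}=\sigma_1\sin f_0+\sigma_3\cos f_0$ and $G_0^{-1}G_0'=-\frac i2f_0'\sigma_2$. Therefore \eqref{Adef} gives
\begin{equation}\label{inv}
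G_0^{-1}\cA G_0-G_0^{-1}G_0'=-\frac i4\Big(kG_0^{-1}\sigma_3G_0+(f_1-f_0')\sigma_2-\frac\epsilon k\sigma_3\Big)=\cA_\epsilon[-f_0,f_1](\kappa).
\end{equation}
The data $(-f_0,f_1)$ satisfy $(H_m)$ whenever $(f_0,f_1)$ do. Let $\hat X,\hat Y,\hat X_p,\hat Y_p$, as functions of $(x,k)$, be the functions $X,Y,X_p,Y_p$ of the data $(-f_0,f_1)$ evaluated at $(x,\kappa)$. Thus $\hat X_p$ and $\hat Y_p$ are the truncated formal solutions of the gauged equation in powers of $k$, normalized as in \eqref{norm}. They are the functions so named in \cite{HL}. By \eqref{LA}, \eqref{inv} and uniqueness,
\begin{equation}\label{gauge}
X=G_0\hat X,\qquad YE_\pm=G_0(x)\,\hat YE_\pm\,G_0^{-1}(0).
\end{equation}

\begin{theorem}[Asymptotics of $X$ and $Y$ as $k\to0$]\label{small}
Assume $(H_m)$ with $m\ge0$. For $x\ge0$, $|k|\le1$, $0\le j\le n$,
\begin{align*}
|\partial_k^j(\hat X-\hat X_p)|&\le C|k|^{m+1-2j}(1+x)^{j-n},&&k\in(\Omega_-,\Omega_+),\\
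|\partial_k^j((\hat Y-\hat Y_p)E_\pm)|&\le C|k|^{m+1-2j}(1+x)^j,&&k\in\Omega_\pm .
\end{align*}
The same bounds hold with $\hat X-\hat X_p$ and $\hat Y-\hat Y_p$ replaced by
\[
X-G_0\hat X_p\qquad\text{and}\qquad Y-G_0\hat Y_p\,e^{-i\theta x\hat\sigma_3}G_0^{-1}(0).
\]
Moreover, $X$ is bounded on all of $(\Omega_-,\Omega_+)$, and $YE_\pm$ is bounded on all of $\Omega_\pm$.
\end{theorem}

\begin{proof}
The derivative $\partial_k^j[h(\kappa)]$ is a linear combination of the terms $k^{-j-l}h^{(l)}(\kappa)$, $0\le l\le j$. So the first two bounds follow from Theorem \ref{large} for the data $(-f_0,f_1)$. By \eqref{gauge}, $X-G_0\hat X_p=G_0(\hat X-\hat X_p)$ and
\[
\big(Y-G_0\hat Y_p\,e^{-i\theta x\hat\sigma_3}G_0^{-1}(0)\big)E_\pm=G_0(x)(\hat Y-\hat Y_p)E_\pm G_0^{-1}(0).
\]
Since $G_0$ is unitary and independent of $k$, the bounds carry over. Boundedness follows from \eqref{gauge} and Theorem \ref{basic}$(b)$, applied to both sets of data.
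\end{proof}

\section{Spectral analysis of the $t$-part}

For the $t$-part we write $T,U,T_p,U_p,\mathcal G_0$ in place of $X,Y,X_p,Y_p,G_0$, and likewise with hats.

\begin{theorem}[Properties and asymptotics of $T$ and $U$]\label{tpart}
Theorems \ref{basic}, \ref{large} and \ref{small} hold for $T$ and $U$, under the same hypotheses on $(g_0,g_1)$, with $t$ in place of $x$ and with
\[
\theta=\tfrac14\big(k+k^{-1}\big),\qquad\Omega_\pm=\bar D_\pm\setminus\{0\},\qquad\mathcal G_0(t)=(-1)^{N_t}e^{-ig_0(t)\sigma_2/2}.
\]
\end{theorem}

\begin{proof}
This is the case $\epsilon=-1$ of Section \ref{xsec}, in which $\im\theta=\frac14(1-|k|^{-2})\im k$.
\end{proof}

\section{Spectral functions}

From now on $m\ge1$, and both $(u_0,u_1)$ and $(g_0,g_1)$ satisfy $(H_m)$. We abbreviate the remainders as follows:
\begin{align*}
h=\cO_\infty\quad&\text{means}\quad h^{(j)}(k)=O(k^{-m-1})\ \text{ uniformly as }k\to\infty,&&0\le j\le n,\\
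h=\cO_0\quad&\text{means}\quad h^{(j)}(k)=O(k^{m+1-2j})\ \text{ uniformly as }k\to0,&&0\le j\le n .
\end{align*}
By Leibniz' rule, the class $\cO_\infty$ is closed under sums, products, and multiplication by polynomials in $1/k$. It contains $k^{-l}$ for $l>m$. The same is true of $\cO_0$ with $k$ in place of $1/k$. In particular, the terms of degree $m+1$ may be dropped from the expansions in the next theorem.

\begin{theorem}[Properties of $a,b,A,B$]\label{abAB}\leavevmode
\begin{enumerate}[$(a)$]
\item $a,b$ are continuous on $\bar\C_+$ and analytic in $\C_+$, and their first $n$ derivatives are continuous on $\bar\C_+\setminus\{0\}$. The same holds for $A,B$ with $D_+$ in place of $\C_+$.
\item In these closed domains,
\begin{align*}
(b,a)^{\mathsf T}&=[X_p(0,k)]_2+\cO_\infty,&(b,a)^{\mathsf T}&=G_0(0)[\hat X_p(0,k)]_2+\cO_0,\\
(B,A)^{\mathsf T}&=[T_p(0,k)]_2+\cO_\infty,&(B,A)^{\mathsf T}&=\mathcal G_0(0)[\hat T_p(0,k)]_2+\cO_0 .
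\end{align*}
\item Each $h\in\{a,b,A,B\}$ satisfies $h(k)=\overline{h(-\bar k)}$.
\item $|a|^2+|b|^2=1$ on $\R$, and $A(k)\overline{A(\bar k)}+B(k)\overline{B(\bar k)}=1$ on $\R\cup\{|k|=1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $x=0$ and $t=0$ in Theorems \ref{basic}, \ref{large}, \ref{small} and \ref{tpart}. The continuous extension to $k=0$ comes from $(b)$. For $(d)$, note that the symmetries give $[T(0,k)]_1=(\overline{A(\bar k)},-\overline{B(\bar k)})^{\mathsf T}$, and similarly for $X$.
\end{proof}

We turn to $c$ and $d$. Let $u\in\R[[x,t]]$ be the formal power series solution of \eqref{sg} for which $u(x,0)$ and $u_t(x,0)$ are the Taylor polynomials of $u_0$ and $u_1$ at $0$, of degrees $m+1$ and $m$. It exists because $u_{tt}=u_{xx}-\sin u$ determines the coefficients of $t^2,t^3,\dots$ in turn.

\begin{definition}
The data are \emph{compatible to order $l$} at the corner, where $0\le l\le m+1$, if
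\[
g_0^{(j)}(0)=\partial_t^ju(0,0)\quad(0\le j\le l),\qquad g_1^{(j)}(0)=\partial_t^ju_x(0,0)\quad(0\le j\le l-1).
\]
\end{definition}

These are the relations of \cite[Definition 5.3]{HL}. The first few are $g_0=u_0$, $g_0'=u_1$, $g_1=u_0'$, $g_1'=u_1'$ and $g_0''=u_0''-\sin u_0$, all evaluated at $0$.

\begin{theorem}[Properties of $c$ and $d$]\label{cdth}
Suppose the data are compatible to order $m$ at the corner.
\begin{enumerate}[$(a)$]
\item $c$ is continuous on $\bar D_1\cup\R$ and analytic in $D_1$, and $d$ is continuous on $\bar D_2\cup\R$ and analytic in $D_2$. Their first $n$ derivatives are continuous on these closed sets, except possibly at $k=0$.
\item There are constants $d_j,\hat d_j$ such that
\begin{align*}
c&=\cO_\infty\ \text{ in }\bar D_1,& d&=1+\frac{d_1}k+\dots+\frac{d_m}{k^m}+\cO_\infty\ \text{ on }\R,\\
c&=\cO_0\ \text{ on }\R,& d&=(-1)^{N_x-N_t}\big(1+\hat d_1k+\dots+\hat d_mk^m\big)+\cO_0\ \text{ in }\bar D_2 .
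\end{align*}
\item $c(k)=\overline{c(-\bar k)}$ and $d(k)=\overline{d(-\bar k)}$, and $|c|^2+|d|^2=1$ on $\R$.
\end{enumerate}
\end{theorem}

The proof uses formal Riccati equations. Let $z$ be an indeterminate, and consider traceless matrices of the form
\begin{equation}\label{form}
\cU=\alpha z^{-1}\sigma_3+\cU_0+z\,\cU_1,\qquad\alpha\in\C\setminus\{0\}.
\end{equation}
Put $\cR_\cU(r)=\cU_{12}+2\cU_{11}r-\cU_{21}r^2$. For $r=\sum_{j\ge1}r_jz^j$, the coefficients of $z^0$ and $z^j$ in the equation $r'=\cR_\cU(r)$ read
\begin{equation}\label{rrec}
2\alpha r_1=-(\cU_0)_{12},\qquad 2\alpha r_{j+1}=r_j'+p_j,
\end{equation}
where $p_j$ is a polynomial in $r_1,\dots,r_j$ and the entries of $\cU_0,\cU_1$. So the formal solution is unique and local: $r_j$ is a universal polynomial in the entries of $\cU_0,\cU_1$ and their derivatives of order less than $j$.

\begin{lemma}\label{riccati}
Let $\cU$ and $\cV$ have the form \eqref{form}, with coefficients in $\C[[x,t]]$, and suppose $\cU_t-\cV_x+[\cU,\cV]=0$. Then the formal solution of $r_x=\cR_\cU(r)$ also satisfies $r_t=\cR_\cV(r)$.
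\end{lemma}

\begin{proof}
Let a dot denote $\partial/\partial r$. Multiplying out gives $\dot\cR_\cU\cR_\cV-\dot\cR_\cV\cR_\cU=\cR_{[\cU,\cV]}$. Hence $w=r_t-\cR_\cV(r)$ satisfies
\[
w_x=\dot\cR_\cU(r)\,w+\cR_{\cU_t-\cV_x+[\cU,\cV]}(r)=\big(2\alpha z^{-1}+O(1)\big)w .
\]
If $w\ne0$, the right-hand side contains a lower power of $z$ than any that occurs on the left. So $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cdth}]
Parts $(a)$ and $(c)$ follow from Theorem \ref{abAB} and the identity $|c|^2+|d|^2=(|a|^2+|b|^2)(|A|^2+|B|^2)$ on $\R$. For $(b)$, write
\[
c=\det([X]_2,[T]_2),\qquad d=\det([T]_1,[X]_2)\qquad\text{at }x=t=0 .
\]
Since $g_0(0)=u_0(0)$, we have $\mathcal G_0(0)=(-1)^{N_x-N_t}G_0(0)$, and $\det G_0=1$. By \eqref{gauge}, the same formulas therefore hold with $\hat X,\hat T$ in place of $X,T$, up to the factor $(-1)^{N_x-N_t}$. Inserting the expansions of the columns proves the statements about $d$. It also reduces the statements about $c$ to two congruences between polynomials:
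\begin{align}
\det\big([X_p(0,k)]_2,[T_p(0,k)]_2\big)&\equiv0\pmod{z^{m+1}},\qquad z=1/k,\label{c1}\\
\det\big([\hat X_p(0,k)]_2,[\hat T_p(0,k)]_2\big)&\equiv0\pmod{z^{m+1}},\qquad z=k.\label{c2}
\end{align}

Let $z=1/k$. Then $\cA_\epsilon[f_0,f_1]$ has the form \eqref{form}. Let $r_j[f_0,f_1;\epsilon]$ be the coefficients given by \eqref{rrec}. By locality,
\begin{equation}\label{local}
\text{$r_j[f_0,f_1;\epsilon](0)$ depends only on $f_0^{(l)}(0)$, $l\le j$, and $f_1^{(l)}(0)$, $l\le j-1$.}
\end{equation}
The column $(\psi_1,\psi_2)^{\mathsf T}=[X_p]_2$ satisfies $\psi'\equiv(\cA-i\theta)\psi$ modulo $z^{m+1}$, with $\psi_1=O(z)$ and $\psi_2=1+O(z)$. By the quotient rule, the power series $\psi_1/\psi_2$ satisfies $r'\equiv\cR_\cA(r)$ modulo $z^{m+1}$. So its first $m$ coefficients are $r_j[u_0,u_1;1]$; this holds at every $x\ge0$, because both sides are continuous. Likewise, the quotient of the entries of $[T_p]_2$ has the coefficients $r_j[g_0,g_1;-1]$. Thus \eqref{c1} is equivalent to
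\begin{equation}\label{goal}
r_j[u_0,u_1;1](0)=r_j[g_0,g_1;-1](0),\qquad1\le j\le m .
\end{equation}

Now form the Lax pair $\cU,\cV$ of the formal series $u$. By \eqref{zc} and Lemma \ref{riccati}, a single series $r(x,t)$ solves both Riccati equations. Restricting to $t=0$ and using \eqref{local}, we see that the left-hand side of \eqref{goal} equals $r_j(0,0)$. Restricting to $x=0$ and using \eqref{local} and compatibility, we see that the right-hand side equals $r_j(0,0)$ too. This proves \eqref{c1}.

For \eqref{c2}, take $z=k$ and gauge the Lax pair of $u$ by $e^{-iu\sigma_2/2}$. The curvature remains zero, and by \eqref{inv} the new pair is
\[
\cA_1[-u,u_t](-1/k),\qquad\cA_{-1}[-u,u_x](1/k).
\]
Both matrices have the form \eqref{form}, and their Riccati coefficients obey \eqref{local}. The functions $\hat X_p$ and $\hat T_p$ are the truncated formal solutions for the same matrices built from the data. So the last two paragraphs apply word for word.
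\end{proof}

\begin{remark}\label{converse}
The order of compatibility is optimal. Suppose that $c=O(k^{-m-1})$ at infinity and $c=O(k^{m+1})$ at zero. Theorem \ref{abAB} gives $c(0)=\pm\sin\frac12(g_0(0)-u_0(0))$. So after adding a multiple of $2\pi$ to $g_0$, which does not change $c$, the data are compatible to order $0$. Assume they are compatible to order $l-1$, where $1\le l\le m$, and put
\[
\eta_0=g_0^{(l)}(0)-\partial_t^lu(0,0),\qquad\eta_1=g_1^{(l-1)}(0)-\partial_t^{l-1}u_x(0,0).
\]
By \eqref{rrec}, derivatives of order $l-1$ enter $r_l$ only through the term $-(2\alpha)^{-l}(\cU_0)_{12}^{(l-1)}$. The proof above then shows that the coefficient of $k^{-l}$ in $c$ at infinity is a nonzero multiple of $\eta_1+\eta_0$, and the coefficient of $k^l$ at zero is a nonzero multiple of $\eta_1-\eta_0$. Hence $\eta_0=\eta_1=0$. By induction, the data are compatible to order $m$.
\end{remark}

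\begin{thebibliography}{99}

\bibitem{CG} S. Clark and F. Gesztesy, Weyl--Titchmarsh $M$-function asymptotics, local uniqueness results, trace formulas, and Borg-type theorems for Dirac operators, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 3475--3534.

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, Berlin, 1987.

\bibitem{F} A. S. Fokas, Integrable nonlinear evolution equations on the half-line, \emph{Comm. Math. Phys.} \textbf{230} (2002), 1--39.

\bibitem{FI} A. S. Fokas and A. R. Its, An initial-boundary value problem for the sine-Gordon equation in laboratory coordinates, \emph{Teoret. Mat. Fiz.} \textbf{92} (1992), 387--403.

\bibitem{HKS} D. B. Hinton, M. Klaus and J. K. Shaw, Series representation and asymptotics for Titchmarsh--Weyl $m$-functions, \emph{Differential Integral Equations} \textbf{2} (1989), 419--429.

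\bibitem{HL} L. Huang and J. Lenells, Nonlinear Fourier transforms for the sine-Gordon equation in the quarter plane, \emph{J. Differential Equations} \textbf{264} (2018), 3445--3499; arXiv:1710.01184.

\bibitem{HL2} L. Huang and J. Lenells, Construction of solutions and asymptotics for the sine-Gordon equation in the quarter plane, arXiv:1710.01530.

\bibitem{L} J. Lenells, Nonlinear Fourier transforms and the mKdV equation in the quarter plane, \emph{Stud. Appl. Math.} \textbf{136} (2016), 3--63; arXiv:1501.05285.

\bibitem{S} A. L. Sakhnovich, Evolution of Weyl functions and initial-boundary value problems, arXiv:1507.08796.

\bibitem{WSK} M. Wadati, H. Sanuki and K. Konno, Relationships among inverse method, B\"acklund transformation and an infinite number of conservation laws, \emph{Progr. Theoret. Phys.} \textbf{53} (1975), 419--436.

\bibitem{Z} S. Zhang, Asymptotics of Titchmarsh--Weyl functions near the real axis and an application to the KdV hierarchy, arXiv:2608.06034.

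\end{thebibliography}

\end{document}
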